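\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{A Classification of McShane-type Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the identities $\sum_\gamma f(|\gamma|)=\text{constant}$ over the simple closed geodesics of hyperbolic one-holed tori and four-holed spheres, cone points allowed, for summands that are analytic in the trace at infinity. On a four-holed sphere with generic boundary data, the identities of Tan, Wong and Zhang are the only ones. Whenever the character variety is smooth, there is exactly one further identity for each finite orbit of the mapping class group. Such orbits come from algebraic solutions of Painlev\'e VI, and they give new identities on tori with four exceptional cone angles. The once punctured torus carries exactly three independent identities, one of them new. We deduce that no closed surface carries such an identity, and that McShane's identity for general cusped surfaces and the genus two identity are the only ones of their shapes.
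\end{abstract}

\maketitle

\section{{\bf Introduction}}

Our starting point is a theorem from McShane's thesis. Here and below $|\gamma|$ is the hyperbolic length of $\gamma$, and we put
\[
h(\ell)=\frac1{1+e^{\ell}},\qquad \omega(\ell)=2\tan^{-1}e^{-\ell/2}.
\]

\begin{thm}\label{t:mc}{\rm (McShane \cite{M91})}
The simple closed geodesics of a once punctured hyperbolic torus satisfy $\sum_\gamma h(|\gamma|)=1/2$.
\end{thm}

These geodesics fall into three Weierstrass classes, according to their homology modulo $2$, and each class has an identity of its own.

\begin{thm}\label{t:we}{\rm (McShane \cite{M04})}
On a once punctured hyperbolic torus, the sum of $\omega(|\gamma|)$ over any one Weierstrass class is $\pi/2$.
\end{thm}

McShane \cite{M98} extended Theorem \ref{t:mc} to all cusped surfaces, and Mirzakhani \cite{Mir} to surfaces with geodesic boundary. Tan, Wong and Zhang \cite{TWZ} extended it to cone-surfaces, in a form that also contains Theorem \ref{t:we}. They obtained an identity for closed surfaces of genus two (see also McShane's work cited there), and remarked that they knew no other closed case. Bowditch \cite{B96} proved Theorem \ref{t:mc} by a telescoping argument, with which Hu, Tan and Zhang \cite{HTZ} found a further identity for one-holed tori. Luo and Tan \cite{LuT} found a dilogarithm identity for all closed surfaces, with terms depending on the whole geometry of an embedded pair of pants or one-holed torus.

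Each of these identities comes from a construction of its own. In this paper we take up the converse question: \emph{which} functions satisfy such an identity? We know of no earlier result in this direction.

\begin{defn}
A function $f:(0,\infty)\to\C$ is {\bf admissible} if it is real analytic and, for large $\ell$, is the sum of a convergent series $\sum_{k\ge1}\alpha_ke^{-k\ell/2}$.
\end{defn}

The second condition says that $f$, as a function of the trace $X=2\cosh(\ell/2)$, is holomorphic and zero at $X=\infty$. The gap functions of \cite{TWZ} are admissible. We do not assume that $f$ is positive or elementary, or that its identity has a telescoping proof. We begin with the two simplest cases of the classification.

\begin{thm}\label{t:cusp}
Let $f$ be admissible. Then $\sum_\gamma f(|\gamma|)$, taken over all simple closed geodesics, has the same value on all once punctured hyperbolic tori if and only if $f$ is a linear combination of $h$, $\omega$ and the fourth derivative $h^{(4)}$. The third identity is
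\begin{equation}\label{e:h4}
\sum_\gamma h^{(4)}(|\gamma|)=0 .
\end{equation}
\end{thm}

\begin{thm}\label{t:cone}
Consider hyperbolic tori with one cone point of fixed angle $\theta\in(0,2\pi)$, or with one boundary geodesic of fixed length $l>0$. The admissible $f$ for which $\sum_\gamma f(|\gamma|)$ is constant form a vector space of dimension
\[
4\ \text{ if }\theta\in\{4\pi/5,\ \pi,\ 8\pi/5\},\qquad 5\ \text{ if }\theta=4\pi/3,\qquad 3\ \text{ otherwise.}
\]
\end{thm}

The three identities that are always present are Theorem 1.4 and Corollary 1.11 of \cite{TWZ}, and the identity of \cite{HTZ}. The five exceptional ones come from the binary tetrahedral, octahedral and icosahedral groups. For instance, on every torus with a cone point of angle $\pi$,
\begin{equation}\label{e:tet}
\sum_\gamma\left(1-\frac{(4X_\gamma^2-1)\sqrt{X_\gamma^2-4}}{4X_\gamma(X_\gamma^2-1)}\right)=1,
\qquad X_\gamma=2\cosh\frac{|\gamma|}2 .
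\end{equation}
We have not found (\ref{e:h4}) or the exceptional identities in the literature.

The general statement needs some notation. Consider a hyperbolic sphere with four geometric boundary components $\Delta_0,\dots,\Delta_3$, each a boundary geodesic, a cusp or a cone point of angle at most $\pi$. As in \cite{TWZ}, the complex length $L_j$ of $\Delta_j$ is its length, $0$, or $i$ times its angle, respectively. We fix the {\bf boundary data} $L=(L_0,\dots,L_3)$, with not all $L_j$ equal to $\pi i$.

By a {\bf curve} we mean an interior generalized simple closed geodesic in the sense of \cite{TWZ}. So a doubled simple arc joining two cone points of angle $\pi$ counts as a curve. Let $\cC_j$, $j=1,2,3$, be the class of curves separating $\Delta_0,\Delta_j$ from the other two components. The quotient of a one-holed or one-cone torus by its elliptic involution is the case $L_1=L_2=L_3=\pi i$. Its curves correspond, with equal lengths, to the simple closed geodesics of the torus, and the $\cC_j$ are the Weierstrass classes.

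\begin{defn}
An {\bf identity} for $L$ is a triple $(f_1,f_2,f_3)$ of admissible functions such that $\sum_j\sum_{\gamma\in\cC_j}f_j(|\gamma|)$ has the same value for all hyperbolic structures with boundary data $L$. The identities form a vector space $\cI(L)$.
\end{defn}

If $\Delta_j$ is not a cusp, then \cite[Theorems 1.8 and 1.16]{TWZ} gives the {\bf gap identity}
\begin{equation}\label{e:gap}
\sum_\gamma\Big(E_{(L_j+L_k)/2}(|\gamma|)+E_{(L_j-L_k)/2}(|\gamma|)\Big)=L_j,
\qquad E_s(\ell)=\log\frac{e^{\ell/2}+e^{s}}{e^{\ell/2}+e^{-s}},
\end{equation}
where $\Delta_k$ is the component on the same side of $\gamma$ as $\Delta_j$.

Put $a_j=2\cosh(L_j/2)\ge0$ and
\begin{gather*}
b_1=a_0a_1+a_2a_3,\qquad b_2=a_0a_2+a_1a_3,\qquad b_3=a_0a_3+a_1a_2,\\
b_4=a_0^2+a_1^2+a_2^2+a_3^2+a_0a_1a_2a_3-4 .
\end{gather*}
The character variety is the cubic surface $V\subset\C^3$ given by
\[
Q(x_1,x_2,x_3)=x_1^2+x_2^2+x_3^2-x_1x_2x_3+b_1x_1+b_2x_2+b_3x_3+b_4=0 .
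\]
The mapping class group acts through the group $\Gamma$ generated by the three involutions that exchange the two roots of $Q$ in one variable. Call $L$ {\bf regular} if there are no cusps and no sum $\pm L_0\pm L_1\pm L_2\pm L_3$ lies in $4\pi i\Z$. This is the condition for $V$ to be smooth \cite{Iw}.

\begin{thm}\label{t:main}
Let $L$ be any boundary data.
\begin{itemize}
\item[(i)] The space $\cI(L)$ is finite dimensional.
\item[(ii)] Every finite $\Gamma$-orbit $\cO\subset V$ gives an identity, with sum $-1$, whose summands are
\begin{equation}\label{e:orb}
f_j^{\cO}=\frac1{\#\cO}\sum_{(x_1,x_2,x_3)\in\cO}\left(\frac{\sqrt{X^2-4}}{X-x_j}-1\right),\qquad X=2\cosh\frac\ell2 .
\end{equation}
\item[(iii)] If $L$ is regular, the four gap identities and the identities $f^{\cO}$ of the finite orbits form a basis of $\cI(L)$.
\end{itemize}
\end{thm}

\begin{add}\label{a:cusp}
For the once punctured torus, that is, for $L=(0,\pi i,\pi i,\pi i)$, the space $\cI(L)$ has dimension $7$. It consists of the triples
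\[
f_j=\alpha h+\beta h^{(4)}+w_j\,\omega+d_j\,h'',\qquad d_1+d_2+d_3=0 .
\]
\end{add}

\begin{rmk}
The finite orbits are the monodromy data of algebraic solutions of the sixth Painlev\'e equation. They were listed by Dubrovin and Mazzocco \cite{DM} for $b_1=b_2=b_3=0$ and by Lisovyy and Tykhyy \cite{LT} in general. There are none when $(a_0,\dots,a_3)$ lies outside a proper algebraic subset. For such data the gap identities of \cite{TWZ} are therefore the only identities.
\end{rmk}

The classification has consequences in every genus.

\begin{thm}\label{t:high}
Let all summands below be admissible.
\begin{itemize}
\item[(i)] Suppose that $\sum_\gamma f_{[\gamma]}(|\gamma|)$ is constant on the Teichm\"uller space of a closed surface of genus $g\ge2$. Here $\gamma$ runs over the simple closed geodesics, and the summand may depend on the topological type $[\gamma]$. Then every $f_{[\gamma]}$ is zero.
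\item[(ii)] On surfaces of genus $g$ with $n\ge1$ cusps and $3g-3+n\ge2$, suppose that $\sum f(|\alpha|+|\beta|)$ is constant. The sum is over the pairs $\alpha,\beta$ that bound a pair of pants with a given cusp, a cusp being allowed as a geodesic of length $0$. Then $f(\ell)$ is a multiple of McShane's function $h(\ell/2)$.
\item[(iii)] On closed surfaces of genus two, suppose that $\sum f(|\alpha|/2+|\beta|)$ is constant. The sum is over the disjoint pairs of simple closed geodesics with $\alpha$ separating and $\beta$ non-separating. Then $f$ is a multiple of $\omega$, so that this is the identity of \cite[Theorem 1.13]{TWZ}.
\end{itemize}
\end{thm}

\begin{rmk}
We state the limits of these results. Summands whose expansion contains terms such as $\ell e^{-\ell}$ are not admissible, so the dilogarithm identities of \cite{LuT,HT} lie outside the classification. For singular $V$ we find an explicit basis only for the punctured torus. In higher genus we do not treat summands depending on several lengths separately.
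\end{rmk}

\section{{\bf The organization of the paper}}

We fix coordinates in \S\ref{s:coord} and construct the identities in \S\ref{s:exist}, by Bowditch's telescoping method. The main work is the converse. In \S\ref{s:func} we encode the summands in a $\Gamma$-invariant linear functional $\varphi$ on the polynomial functions on $V$. In \S\ref{s:twist} we expand the series in the twist about a short geodesic, and continue analytically until that geodesic becomes elliptic of finite order. This yields linear relations among the Taylor coefficients of the summands, one for each root of unity near $1$. Galois conjugation spreads them to all but finitely many roots of unity. In \S\ref{s:poisson} we turn these relations into differential equations for $\varphi$, and in \S\ref{s:local} we solve the equations. The theorems are proved in \S\ref{s:proofs}, apart from Theorem \ref{t:high}, which is left to \S\ref{s:pinch}.

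\section{{\bf Traces on the Farey tree}}\label{s:coord}

Write $(x,y,z)$ for $(x_1,x_2,x_3)$ and let $\cR=\C[x,y,z]/(Q)$. The curves are the complementary regions of the trivalent tree dual to the Farey tessellation, and one curve of each class meets at each vertex. Each curve $\gamma$ has a trace function $x_\gamma\in\cR$. At one vertex these are $x,y,z$. If an edge lies between regions with traces $x,y$, and the regions at its ends belong to $\cC_j$ and have traces $z,w$, then
\[
z+w=xy-b_j .
\]
The group $\Gamma$ permutes the $x_\gamma$, transitively within each class. We use the following known facts.
\begin{itemize}
\item[(A)] The elements $1$ and $x_\gamma^k$, for $k\ge1$, form a basis of $\cR$. This is the multicurve basis \cite{CM}.
\item[(B)] The hyperbolic structures with boundary data $L$ correspond to the real points $(X,Y,Z)\in V$ with $X,Y,Z>2$. The value of $x_\gamma$ at such a point is $X_\gamma=2\cosh(|\gamma|/2)$; see \cite{Go}. The series $\sum_\gamma1/X_\gamma$ converges \cite[\S7]{TWZ}.
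\item[(C)] A hyperbolic element of $\Gamma$ preserves no algebraic curve in $V$ \cite{Ca}. Hence a proper $\Gamma$-invariant algebraic subset of $V$ is finite.
\item[(D)] There are only finitely many finite orbits \cite{LT}. The one exception in \cite{LT} is the Cayley cubic, which we excluded by requiring that some $L_j\ne\pi i$.
\end{itemize}

\medskip\noindent{\bf Twist coordinates.}
Let $\alpha\in\cC_1$ have trace $x$. Let $y_n$, $n\in\Z$, be the traces of its successive neighbours, with $y_0=y$ and $y_1=z$. The Dehn twist $T\in\Gamma$ fixes $x$ and sends $y_n$ to $y_{n+2}$. At a point where $x$ has the value $X=\lambda+\lambda^{-1}\ne\pm2$, the edge relations show that the values of the $y_n$ are
\begin{equation}\label{e:Yn}
Y_n=\eta_n+A\lambda^n+B\lambda^{-n},\qquad AB=\rho(X).
\end{equation}
Here $\eta_n$ depends only on the parity of $n$, and
\begin{gather*}
\eta_0=\frac{2b_2+Xb_3}{X^2-4},\qquad \eta_1=\frac{2b_3+Xb_2}{X^2-4},\\
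\rho(X)=\frac{X^2+b_1X+b_4}{X^2-4}+\frac{b_2^2+b_3^2+Xb_2b_3}{(X^2-4)^2}.
\end{gather*}
Since the $a_j$ are non-negative and not all zero, $4+2b_1+b_4>0$. So $\rho(X)>0$ for $X>2$. The hyperbolic structures are the points with $\lambda>1$ and $A,B>0$.

\medskip\noindent{\bf A kernel on edges.}
Take two solutions of $Q=0$ in some commutative ring, one written in capitals and one in small letters. To the edge between the regions $x,y$, directed from $z$ to $w$, attach
\[
K=\frac{(W-Z)+(w-z)}{(X-x)(Y-y)} .
\]
Reversing the edge changes the sign of $K$.

\begin{lem}\label{l:vertex}
The values of $K$ on the three edges leaving a vertex add up to $1$.
\end{lem}

\begin{proof}
The only cubic term of $Q$ is $-xyz$. So for $P=(X,Y,Z)$ and $p=(x,y,z)$,
\[
Q(P)-Q(p)=\tfrac12\big(\nabla Q(P)+\nabla Q(p)\big)\cdot(P-p)+\tfrac12(X-x)(Y-y)(Z-z).
\]
The left side is zero, and $Q_z=z-w$. Divide by the last term.
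\end{proof}

When $V$ is the Markoff surface and $p=0$, this is the relation used in \cite{B96}.

\section{{\bf Constructing the identities}}\label{s:exist}

\begin{prop}\label{p:orb}
For every finite orbit $\cO$, the functions {\rm(\ref{e:orb})} are admissible and form an identity with sum $-1$.
\end{prop}

\begin{proof}
No coordinate of a point of $\cO$ lies in $(2,\infty)$. Indeed, if $x$ did, then $AB\neq0$ and $\lambda>1$ in (\ref{e:Yn}), and the $T$-orbit of the point would be infinite. So the $f_j^\cO$ are admissible.

Fix a point of $\cO$, with traces $x_\gamma$, and a hyperbolic structure, with traces $X_\gamma$. Put $F_\gamma=\sqrt{X_\gamma^2-4}/(X_\gamma-x_\gamma)-1$, so that $F_\gamma=O(1/X_\gamma)$. We show that $\sum F_\gamma=-1$. Averaging over $\cO$ then gives the proposition.

First, $W>Z$ on all but finitely many of the edges directed away from a base vertex. To see this, suppose that two edges leaving a vertex fail to increase the trace, say $XY-b_3\le2Z$ and $XZ-b_2\le2Y$. Then $(X-2)(Y+Z)\le b_2+b_3$, which happens at only finitely many vertices. Take a finite subtree containing these and the base vertex. If an edge directed away from it is non-increasing, then so is every edge on the path leading to that edge. The traces along the path are then bounded, which leaves finitely many possibilities.

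On an edge with $W>Z$, lying between curves $\alpha,\beta$, we have
\[
\frac{(W-Z)^2}{X^2Y^2}=\Big(1-\frac4{X^2}\Big)\Big(1-\frac4{Y^2}\Big)+O\Big(\frac1{XY}\Big).
\]
Therefore $K-1=F_\alpha+F_\beta+O(1/XY)$. A subtree with $n$ vertices has $n+2$ outgoing edges, so by Lemma \ref{l:vertex} the sum of $K-1$ over them is $-2$. Each region meeting the subtree borders exactly two of these edges. The errors add up to $O(\sum1/W)$, because $W<XY$, and the $W$ belong to distinct regions not meeting the subtree. By (B) the errors tend to $0$ as the subtree grows. Hence $2\sum F_\gamma=-2$.
\end{proof}

\begin{lem}\label{l:indep}
If $L$ is regular, the four gap identities and the $f^\cO$ are linearly independent.
\end{lem}

\begin{proof}
Take a vanishing linear combination, with coefficients $t_j$ for the gap identities. For $s\notin\pi i\Z$, the function $E_s$ has logarithmic branch points at $e^{\ell/2}=-e^{\pm s}$, while the $f^\cO_j$ are rational in $e^{\ell/2}$. By regularity, the four values of $s$ that occur in a given class are distinct modulo $2\pi i$ and sign. The coefficient of $E_{(L_j\pm L_k)/2}$ is $t_j\pm t_k$. If $L_j\ne L_k$, then neither value of $s$ lies in $\pi i\Z$, so $t_j=t_k=0$. Regularity also shows that the $L_j$ are not all equal. Hence every $t_j$ vanishes.

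What remains is a $\Gamma$-invariant complex measure $\nu$ of finite support for which $\sqrt{X^2-4}\int(X-x_j)^{-1}d\nu=\int d\nu$. The square root is irrational, so both sides vanish. Thus $\nu$ annihilates $1$ and every $x_\gamma^k$, and $\nu=0$ by (A).
\end{proof}

\begin{prop}\label{p:h4}
On a once punctured torus, $\sum_{\gamma\in\cC_j}h''(|\gamma|)$ does not depend on $j$, and {\rm(\ref{e:h4})} holds.
\end{prop}

\begin{proof}
Here $X^2+Y^2+Z^2=XYZ$, and
\[
h''=\frac{\sqrt{X^2-4}}{X^3},\qquad h^{(4)}=\frac{\sqrt{X^2-4}}{X^3}-\frac{12\sqrt{X^2-4}}{X^5}.
\]
Around a region, $Y_{n+1}/Y_n-Y_n/Y_{n-1}=X^2/(Y_{n-1}Y_n)$. Summing over $n$ shows that the sum of $1/XYZ$ over the vertices of that region is $\sqrt{X^2-4}/X^3$. Define two sums over all vertices,
\[
\sigma_0=\sum\frac1{XYZ},\qquad\sigma_1=\sum\frac{X^{-2}+Y^{-2}+Z^{-2}}{XYZ}.
\]
Then $\sum_{\cC_j}h''=\sigma_0$ for each $j$, and $\sum h^{(4)}=3\sigma_0-12\sigma_1$.

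At a vertex, the numbers $X/YZ$, $Y/ZX$, $Z/XY$ have sum $1$, and the sum of their pairwise products is $X^{-2}+Y^{-2}+Z^{-2}$. It follows that the sum of $(W-Z)/(XY)^3$ over the three outgoing edges is
\[
\big(4(X^{-2}+Y^{-2}+Z^{-2})-1\big)/XYZ .
\]
Sum this over a growing subtree. Interior edges cancel, and each boundary term is at most $1/W$ in absolute value. So $4\sigma_1=\sigma_0$.
\end{proof}

\section{{\bf Attaching a functional to an identity}}\label{s:func}

From here to the end of \S\ref{s:local} we fix an identity $(f_1,f_2,f_3)$. We regard the summands as functions of the trace, so that $f_j(X)=\sum_{k\ge1}c^{(j)}_kX^{-k}$ for large $|X|$. By (A) there is a unique linear functional $\varphi:\cR\to\C$ with $\varphi(1)=0$ and
\[
\sqrt{X^2-4}\ \sum_{k\ge1}\frac{\varphi(x_\gamma^k)}{X^{k+1}}=f_j(X)\qquad(\gamma\in\cC_j).
\]
It is $\Gamma$-invariant. It depends linearly on the identity, and it determines the identity because the $f_j$ are real analytic. We apply $\varphi$ to power series with coefficients in $\cR$ term by term.

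Let $R$ be large, and give two adjacent regions, of classes $j$ and $k$, complex traces $X,Y$ with $|X|,|Y|>R$. One root $W$ of $Q$ in the third variable then has $|W|\ge|XY|/2$, and $W=XY(1+\cdots)$ is a Laurent series in $1/X,1/Y$. The other root $Z$ is much smaller. The regions on the $W$ side of the edge are indexed by coprime pairs $m,n\ge1$. By induction their traces have modulus at least $2|X/2|^m|Y/2|^n$. So the sum
\[
\Psi_{jk}(X,Y)=f_j(X)+f_k(Y)+2\sum f(\text{trace}),
\]
taken over those regions, each with the summand of its class, is holomorphic in $(1/X,1/Y)$ near $(0,0)$.

\begin{lem}\label{l:psi}
Let $x,y\in\cR$ be the traces of the two regions, and direct the edge from $Z$ to $W$. Then $\Psi_{jk}(X,Y)=\varphi(K)$ as power series in $1/X$ and $1/Y$.
\end{lem}

\begin{proof}
An involution in $\Gamma$ fixes $x,y$ and exchanges $z,w$. Hence
\[
\varphi(K)=(W-Z)\,\varphi\big((X-x)^{-1}(Y-y)^{-1}\big).
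\]
By invariance this series depends only on $j,k$; call it $\widetilde\Psi_{jk}$. Like $\Psi_{jk}$, it reduces to $f_j(X)$ at $Y=\infty$ and to $f_k(Y)$ at $X=\infty$.

If $l$ is the third class, then $\Psi_{jk}(X,Y)=\Psi_{jl}(X,W)+\Psi_{lk}(W,Y)$ by definition. The same recursion holds for $\widetilde\Psi$, by Lemma \ref{l:vertex} and $\varphi(1)=0$. So the differences $\Psi_{jk}-\widetilde\Psi_{jk}$ satisfy the recursion and are divisible by $1/XY$. Since $1/W$ has order two, if they all vanish to order $n$, then they all vanish to order $n+1$. Hence they are zero.
\end{proof}

\section{{\bf Twisting about an elliptic curve}}\label{s:twist}

We keep the curve $\alpha\in\cC_1$; everything applies equally to the other two classes. With $Y_n$ as in (\ref{e:Yn}) and $B=\rho(X)/A$, expand
\begin{equation}\label{e:g}
g=\Psi_{23}(Y_0,Y_1)+\Psi_{32}(Y_1,Y_2)=\sum_{k\ge1}g_k(\lambda)A^{-k}.
\end{equation}
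Each $g_k(\lambda)$ is a linear form in the $c^{(j)}_m$ with $m\le k$. Its coefficients are rational functions of $\lambda$ over $\Q(b_1,\dots,b_4)$, regular for $\lambda\ne0,\pm1$. Only the neighbours of $\alpha$ have traces of degree one in $A$. They contribute $f_2(Y_0)+2f_3(Y_1)+f_2(Y_2)$, and so
\begin{equation}\label{e:top}
g_k(\lambda)=2c_k^{(2)}+2c_k^{(3)}+(\text{terms with }m<k)\qquad\text{if }\lambda^k=1 .
\end{equation}

The next lemma is the only step of the converse that uses the constancy of the series.

\begin{lem}\label{l:arc}
There is $\delta>0$ such that $g_k(\lambda)=0$ whenever $\lambda^{2k}=1$ and $0<|\arg\lambda|<\delta$.
\end{lem}

\begin{proof}
Put $\lambda=e^t$, $A=re^u$ and $B=re^{-u}$, where $r^2=\rho(X)$, and let $t\to0$ in $\C$. If $b_2+b_3>0$, then $r\sim(b_2+b_3)/4t^2$ and $\eta_n/r\to2$. Otherwise $b_2=b_3=0$, so that $\eta_n=0$ and $r^2\sim(4+2b_1+b_4)/4t^2$. In both cases $r(t)$ is meromorphic, has a pole at $0$, and can be taken positive for $t>0$. So for some $\delta>0$,
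\[
|Y_n|\ge|r|\cosh u>R\qquad(n=0,1,2;\quad u\in\mathbf R;\quad 0<|t|<\delta).
\]
Thus $g=g(t,u)$ is defined for real $u$ and is holomorphic in $t$ on the punctured disc. For a suitable $u_0$ it is a convergent power series in $e^{-u}$ for $u\ge u_0-1$, namely (\ref{e:g}). Similarly $g=\sum_{k\ge1}\tilde g_kB^{-k}$ for $u\le1-u_0$. Therefore the integral $M(t,s)=\int_{\mathbf R}g(t,u)e^{su}\,du$, which converges for $|\Re s|<1$, continues to all $s\notin\Z\setminus\{0\}$ by the formula
\[
M(t,s)=\int_{-u_0}^{u_0}g\,e^{su}du+\sum_{k\ge1}\frac{g_k\,e^{(s-k)u_0}}{r^k(k-s)}+\sum_{k\ge1}\frac{\tilde g_k\,e^{-(s+k)u_0}}{r^k(k+s)} .
\]

For $0<t<\delta$ and real $u$ we have a hyperbolic structure. On it, twice the series of the identity equals
\[
2f_1(X)+\sum_{n\in\Z}g(t,u+2nt).
\]
This does not depend on $u$, so its non-constant Fourier coefficients vanish. That is, $M(t,\pi ij/t)=0$ for every integer $j\ne0$.

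For fixed $j$, the function $t\mapsto M(t,\pi ij/t)$ is meromorphic on the punctured disc. It vanishes on a real interval, so it vanishes identically. If $t=\pi ij/k$ lies in the disc, then the only term that can have a pole there is the one with denominator $k-s$. Hence $g_k(e^{\pi ij/k})=0$.
\end{proof}

\begin{prop}\label{p:galois}
For all but finitely many roots of unity $\lambda$, we have $g_k(\lambda)=0$ for every $k\ge1$ with $\lambda^{2k}=1$.
\end{prop}

\begin{proof}
Take one $\delta$ for all three classes, and $k_0>4$ with $2\pi/\sqrt{k_0}<\delta$. Let $\mathbf K$ be the field generated by the $b_j$ and by the $c^{(j)}_k$ with $k<k_0$. Let $\sigma$ be an automorphism of $\C$ fixing $\mathbf K$.

We claim that $\sigma$ fixes every $c^{(j)}_k$. Let $k\ge k_0$ and assume this for smaller indices. On the $k$-th roots of unity, $\sigma$ is the power map with some exponent $a$ prime to $k$. By the pigeonhole principle (Thue's lemma) there are integers $m,m'$ with
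\[
0<m\le\sqrt k,\qquad 0<|m'|\le\sqrt k,\qquad m'\equiv am\pmod k .
\]
So Lemma \ref{l:arc} applies both to $\lambda=e^{2\pi im/k}$ and to $\sigma\lambda$. Apply $\sigma$ to the equation $g_k(\lambda)=0$ and subtract the equation $g_k(\sigma\lambda)=0$. By (\ref{e:top}), $\sigma$ fixes $c_k^{(2)}+c_k^{(3)}$. The other two classes give the other two pairwise sums, and the claim follows.

Hence $\sigma(g_k(\lambda))=g_k(\sigma\lambda)$. It remains to show that a root of unity $e^{2\pi ib/q}$ of large order $q$ has a conjugate over $\mathbf K$ with argument in $(0,\delta)$. Since $\mathbf K$ is finitely generated, its intersection with the maximal cyclotomic field lies in $\Q(e^{2\pi i/N})$ for some $N$. So the conjugates include all $e^{2\pi ib'/q}$ with $b'$ prime to $q$ and $b'\equiv b$ modulo $\gcd(N,q)$. By inclusion and exclusion, the number of such $b'$ in $(0,\delta q/2\pi)$ is at least
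\[
\frac{\delta q}{2\pi N}\prod_{p\mid q}\Big(1-\frac1p\Big)-\prod_{p\mid q}2 ,
\]
the products being over primes. This is positive for large $q$.
\end{proof}

\section{{\bf Deriving differential equations}}\label{s:poisson}

The ring $\cR$ has the Poisson bracket
\[
\{x,y\}=Q_z,\qquad\{y,z\}=Q_x,\qquad\{z,x\}=Q_y ,
\]
and each generating involution of $\Gamma$ changes its sign. Put $\xi=\{x,\cdot\}$.

\begin{prop}\label{p:ode}
There is a non-zero polynomial $p$ with simple roots such that
\[
\varphi\big(p(x_\gamma)\{x_\gamma,v\}\big)=0\qquad\text{for all curves }\gamma\text{ and all }v\in\cR .
\]
\end{prop}

\begin{proof}
Fix $\lambda\ne0,\pm1$ and work in $\cR((1/A))$. The two solutions of $Q=0$ are $(X,Y_0,Y_1)$ and $(x,y_0,y_1)$. Let $K_n$ be the kernel on the edge between the $n$-th and $(n+1)$-st neighbours of $\alpha$, directed away from $\alpha$. Write $K_0+K_1=2+\sum_{k\ge1}G_k(\lambda)A^{-k}$, with $G_k(\lambda)\in\cR$. By Lemma \ref{l:psi},
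\begin{equation}\label{e:gG}
g_k(\lambda)=\varphi(G_k(\lambda)).
\end{equation}

Put
\[
J_n=\frac{(Y_{n+1}-Y_{n-1})+(y_{n+1}-y_{n-1})}{Y_n-y_n},\qquad J_0=\sum_{k\ge0}J^{(k)}A^{-k}.
\]
Lemma \ref{l:vertex}, with its denominator $X-x$ cleared, reads $(X-x)(1-K_n)=J_{n+1}-J_n$. Also $J_2$ is obtained from $J_0$ by applying $T$ and replacing $A$ by $\lambda^2A$. Adding the cases $n=0,1$ gives
\begin{equation}\label{e:GJ}
(x-X)\,G_k(\lambda)=(T-1)J^{(k)}\qquad\text{if }\lambda^{2k}=1,\ k\ge1 .
\end{equation}

Consider the $\C[x]$-module $\cM=\cR/(T-1)\cR$, to which $\varphi$ descends. By (\ref{e:GJ}), $x$ acts on the class of such a $G_k(\lambda)$ as the scalar $\lambda+\lambda^{-1}$. We shall prove the following.

\smallskip
\noindent{\it Claim. In $\cM$, every $\xi v$ is a finite linear combination of the $G_k(\lambda)$ with $\lambda^{2k}=1$ and $\lambda\ne\pm1$.}
\smallskip

Granting this, let $p$ have simple roots at the points $\lambda+\lambda^{-1}$, for those $\lambda$ that are exceptional in Proposition \ref{p:galois} for some class. Then $p(x)$ kills the exceptional $G_k(\lambda)$, and $\varphi$ kills the others by (\ref{e:gG}). So $\varphi(p(x)\xi v)=0$, and $\Gamma$-invariance gives the proposition.

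To prove the claim, let $\cH_X$ be the ring of holomorphic germs in $x$ at $X\in\C$. An element of $\cM$ is zero if its image in every $\cM\otimes\cH_X$ is zero.

\smallskip
{\it Case} 1. $X=\lambda+\lambda^{-1}\ne\pm2$. Let $\Lambda\in\cH_X$ satisfy $\Lambda+\Lambda^{-1}=x$ and $\Lambda(X)=\lambda$. Write $y_n=\eta_n(x)+a\Lambda^n+b\Lambda^{-n}$, so that $ab=\rho(x)$. Then $\cR\otimes\cH_X$ is free over $\cH_X$, with basis $e_n=a^n$ and $e_{-n}=b^n$ for $n\ge0$. Moreover
\[
Te_n=\Lambda^{2n}e_n,\qquad\xi e_n=n(\Lambda-\Lambda^{-1})e_n .
\]
The zeros of $\Lambda^{2n}-1$ are simple for $n\ne0$. So $\cM\otimes\cH_X$ is the direct sum of $\cH_Xe_0$ and of one line $\C e_n$ for each $n\ne0$ with $\lambda^{2n}=1$. The image of $\xi v$ lies in the sum of these lines. It is non-zero for only finitely many $X$, because $|n|$ is bounded by the degree of $v$.

Modulo $x-X$ we have $ab=AB$. Cancelling a common factor $1-b/A$ then gives
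\[
J_0\equiv(\lambda-\lambda^{-1})\frac{A-B+a-b}{A+B-a-b}=(\lambda-\lambda^{-1})\frac{A+a}{A-a}.
\]
So for $k\ge1$ we have $J^{(k)}=\sum j_ne_n$, where $j_k(X)\ne0$ and $j_n(X)=0$ for $n\ne k$. If $\lambda^{2k}=1$, then (\ref{e:GJ}) gives
\[
G_k(\lambda)=\sum_n\frac{(\Lambda^{2n}-1)\,j_n}{x-X}\,e_n .
\]
In $\cM\otimes\cH_X$ the terms with $n\ne k$ vanish, and the remaining term is a non-zero multiple of $e_k$. In the same way $G_k(\lambda^{-1})$ is a non-zero multiple of $e_{-k}$. By (\ref{e:GJ}), both vanish in $\cM\otimes\cH_{X'}$ for $X'\ne X$.

\smallskip
{\it Case} 2. $X=\pm2$. The elements of degree at most $N$ in $y,z$ form a free $\C[x]$-module of rank $2N+1$, which is preserved by $T$ and $\xi$. Write $x=\pm2\cosh t$. By Case 1, on this module $T=\exp(\kappa\xi)$ for small $t\ne0$, where $\kappa=\pm t/\sinh t$. Since $\kappa$ is a unit of $\cH_X$, the formula persists at $t=0$. The eigenvalues $2nt$ of $\kappa\xi$ vanish at $t=0$, so the matrix function $(e^{\kappa\xi}-1)/\kappa\xi$ is invertible over $\cH_X$. Hence $T-1$ and $\xi$ have the same image, and $\xi v$ vanishes in $\cM\otimes\cH_X$.

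\smallskip
We can therefore subtract from $\xi v$ a finite combination of the $G_k(\lambda)$ so that the result vanishes at every $X$. This proves the claim.
\end{proof}

\section{{\bf Localizing on the finite orbits}}\label{s:local}

We now solve the equations of Proposition \ref{p:ode}. The argument is related in spirit to the finiteness theorem for Poisson traces in \cite{ES}.

Let $\Omega$ be the module of K\"ahler differentials of $\cR$. Define $D:\Omega\to\cR$ by $D(v\,dv')=\{v,v'\}$, and put $\psi=\varphi\circ D$. We bound the kernel and the image of the linear map which sends an identity to $\psi$.

\begin{lem}\label{l:ker}
The identities with $\psi=0$ form a space of dimension at most $4$.
\end{lem}

\begin{proof}
If $\psi=0$, then $\varphi$ kills all brackets, as well as $1$. So it is enough to show that $\cR$ is spanned by brackets together with $1,x,y,z,x^2$.

The relation $Q=0$ replaces $xyz$ by terms of lower degree, so we need only consider monomials in at most two variables. Modulo terms of lower degree,
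\begin{align*}
\{x^m,y^n\}&\equiv-mn\,x^my^n &&(m,n\ge1),\\
\{y,x^{n-1}z\}&\equiv n\,x^n+(n-2)\,x^{n-2}y^2-n\,x^{n-2}z^2 &&(n\ge2),
\end{align*}
and similarly with the variables permuted. The first formula disposes of mixed monomials. The second disposes of pure powers of degree at least $3$, and identifies $x^2$, $y^2$ and $z^2$. Now use induction on the degree.
\end{proof}

The functional $\psi$ kills exact forms. By Proposition \ref{p:ode} it also kills the submodule $\cN\subset\Omega$ generated by the forms $p(x_\gamma)\,dx_\gamma$. The support of $\Omega/\cN$ is algebraic and $\Gamma$-invariant. It is proper, because $dx$ and $dy$ are generically independent. By (C) it is a finite union of finite orbits. Hence
\[
\psi=\sum_q\psi_q ,
\]
where $q$ runs over points of finite orbits and $\psi_q$ depends only on a finite jet at $q$. Polynomials can be given arbitrary jets at finitely many points, so each $\psi_q$ kills exact forms. Since $p$ has simple roots, $\psi_q$ also kills the submodule generated by the forms
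\begin{equation}\label{e:loc}
(x_\gamma-x_\gamma(q))\,dx_\gamma .
\end{equation}

\begin{lem}\label{l:smooth}
If $q$ is a smooth point of $V$, then $\psi_q$ is a multiple of $\delta_q\circ D$, where $\delta_q$ is evaluation at $q$.
\end{lem}

\begin{proof}
The bracket is non-degenerate at $q$. By the formal Poincar\'e lemma, $D$ maps formal $1$-forms at $q$ onto formal functions, and its kernel consists of the exact forms. So $\psi_q=\varphi_q\circ D$ for a functional $\varphi_q$ of finite order at $q$.

Two of the functions $x-x(q)$, $y-y(q)$, $z-z(q)$ are local coordinates; call them $s$ and $t$. By (\ref{e:loc}), $\varphi_q$ kills the images of the vector fields $s\{s,\cdot\}$ and $t\{t,\cdot\}$. Their linear parts are non-zero multiples of $s\partial_t$ and $t\partial_s$, which generate $\mathfrak{sl}_2$. If $\varphi_q$ has order exactly $n$, it therefore restricts to a non-zero $\mathfrak{sl}_2$-invariant functional on the binary forms of degree $n$. This forces $n=0$.
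\end{proof}

\begin{lem}\label{l:sing}
For the once punctured torus, the functionals $\psi$ lie in a space of dimension at most $3$.
\end{lem}

\begin{proof}
Here $Q=x^2+y^2+z^2-xyz$, and the only finite orbit is the origin. Indeed, if a point of a finite orbit had $x\notin[-2,2]$, then $A=B=0$ in (\ref{e:Yn}), so $y=z=0$ and hence $x=0$. On the other hand, the origin is the only point of $V$ in $[-2,2]^3$.

Put $\mathbf r^2=x^2+y^2+z^2$, and let $H_n$ be the degree $n$ part of $\C[x,y,z]/(\mathbf r^2)$. Its dual is the space of harmonic polynomials $u$ of degree $n$, under the pairing $\langle u,v\rangle=v(\partial)u$. Suppose $\psi\ne0$. Let $n$ be the largest degree of a monomial $v$ for which $\psi$ is non-zero on one of $v\,dx$, $v\,dy$, $v\,dz$. The leading part of $\psi$ is then a non-zero functional on $H_n\otimes H_1$. For $n\ge1$, as a representation of the rotation group,
\[
H_n\otimes H_1=H_{n+1}\oplus H_n\oplus H_{n-1}.
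\]
Exact forms fill out the first and last summands, and for $n=0$ they fill out everything. So $n\ge1$, and the leading part has the form
\[
v\,dx\mapsto\langle u,\mathsf L_xv\rangle,\qquad\mathsf L_x=y\partial_z-z\partial_y ,
\]
and cyclically, for a harmonic polynomial $u\ne0$ of degree $n$.

The linear parts of the generators of $\Gamma$ are the three coordinate reflections. The invariance of $\varphi$ therefore gives $u=U(x^2,y^2,z^2)$. By (\ref{e:loc}) we have $\langle u,\mathsf L_x(xv)\rangle=0$ for all $v$, that is, $\partial_x\mathsf L_xu=0$, and cyclically. These equations say that $U_{12}=U_{13}=U_{23}$. The three first derivatives of this common value all equal $U_{123}$, so it is a function of $\mathbf r^2$. Hence
\[
u=c\,\mathbf r^n+c_1x^n+c_2y^n+c_3z^n .
\]
Such a polynomial is harmonic only if
\[
(n+1)c\,\mathbf r^{n-2}+(n-1)(c_1x^{n-2}+c_2y^{n-2}+c_3z^{n-2})=0 .
\]
The resulting $u$ form a space of dimension $2$ for $n=2$, of dimension $1$ for $n=4$, and of dimension $0$ for $n\ge6$.
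\end{proof}

\section{{\bf Proofs of the classification theorems}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
For (i), let $q$ be one of the finitely many points lying on finite orbits. Apply the support argument of \S\ref{s:local} to the polynomial whose simple roots are the coordinates of the points of the orbit of $q$. It shows that the forms (\ref{e:loc}) generate a submodule of finite codimension in the localization of $\Omega$ at $q$. So $\psi_q$ lies in a finite dimensional space that does not depend on the identity. Together with Lemma \ref{l:ker}, this proves (i).

Part (ii) is Proposition \ref{p:orb}.

For (iii), let $N$ be the number of finite orbits. By Lemma \ref{l:smooth}, $\psi=(\sum m_q\delta_q)\circ D$. The masses $m_q$ are determined by $\psi$, so they are $\Gamma$-invariant because $\varphi$ is. Thus $\psi$ lies in a space of dimension $N$, and $\dim\cI(L)\le4+N$ by Lemma \ref{l:ker}. Lemma \ref{l:indep} provides $4+N$ independent identities.
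\end{proof}

\begin{proof}[Proof of Addendum \ref{a:cusp} and Theorem \ref{t:cusp}]
Lemmas \ref{l:ker} and \ref{l:sing} give $\dim\cI(L)\le7$. The listed triples are identities by Theorems \ref{t:mc} and \ref{t:we} and Proposition \ref{p:h4}. They form a space of dimension $7$, since at $e^\ell=-1$ the function $\omega$ has a logarithmic singularity, while $h,h'',h^{(4)}$ have poles of orders $1,3,5$. Theorem \ref{t:cusp} is the case $f_1=f_2=f_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
The quotient of the torus has $L=(L_0,\pi i,\pi i,\pi i)$, with $L_0=\theta i/2$ or $l/2$. This $L$ is regular. The cubic is
\[
x^2+y^2+z^2-xyz=\mu,\qquad\mu=4\sin^2(\theta/4)\ \text{ or }\ -4\sinh^2(l/4).
\]
Permutations of the coordinates act on $\cI(L)$ by permuting the $f_j$, and they permute the basis of Theorem \ref{t:main}(iii). The gap identities form two orbits under this action. So the space of identities with $f_1=f_2=f_3$ has dimension $2+N'$, where $N'$ counts the finite orbits up to permutation of the coordinates.

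By \cite{DM}, for $\mu\ne0,4$ these are the orbit of $(\sqrt\mu,0,0)$, which gives the identity of \cite{HTZ}, and the five distinct orbits of
\[
(0,1,1),\quad(0,1,\sqrt2),\quad(0,1,\tau),\quad(0,1,\tau^{-1}),\quad(0,\tau,\tau^{-1}),\qquad\tau=\tfrac{1+\sqrt5}2 .
\]
The list in \cite{DM} is taken up to changing the signs of two coordinates. This makes no difference here, since at a point with a zero coordinate such sign changes are realized by $\Gamma$. The five points have $\mu=2,\ 3,\ \frac{5+\sqrt5}2,\ \frac{5-\sqrt5}2,\ 3$, which correspond to $\theta=\pi,\ \frac{4\pi}3,\ \frac{8\pi}5,\ \frac{4\pi}5,\ \frac{4\pi}3$.

The first of these orbits has $16$ points. Each coordinate takes the values $0,1,-1$ on $4,6,6$ of them, and this gives (\ref{e:tet}).
\end{proof}

\section{{\bf Pinching surfaces of higher complexity}}\label{s:pinch}

We finish by proving Theorem \ref{t:high}. Let $P$ be a multicurve whose complement consists of pairs of pants and of one or two pieces that are one-holed tori or four-holed spheres. Let $\Sigma$ be the union of the latter. Give each curve of $P$ length $\epsilon$, and keep the other Fenchel--Nielsen coordinates fixed. As $\epsilon\to0$, $\Sigma$ tends to an arbitrarily prescribed cusped surface, and lengths of simple closed geodesics in $\Sigma$ converge with relative error $O(\epsilon^2)$.

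Let $m$ be an integral multicurve with no component in $P$. Its Dehn--Thurston coordinates consist of an intersection number $i_\alpha$ and a twisting number $n_\alpha$ for each $\alpha\in P$, together with coordinates in $\Sigma$, of size $\|m\|$ say. The usual collar estimates give
\[
|m|\ge\sum_{\alpha\in P}\big(2i_\alpha\log(1/\epsilon)+c\,\epsilon|n_\alpha|-Ci_\alpha\big)+c\,\|m\| ,
\]
with positive constants independent of $\epsilon$ and $m$. Summing over the $m$ with prescribed $i_\alpha$, we get, for each $\kappa>0$,
\begin{equation}\label{e:cross}
\sum_m e^{-\kappa|m|}\le C\prod_{i_\alpha>0}C^{i_\alpha}\epsilon^{2\kappa i_\alpha-1}.
\end{equation}

Four-punctured spheres and once punctured tori cover the same orbifolds. Their curves correspond class by class, and a length $2\ell$ on the sphere corresponds to a length $\ell$ on the torus. So Addendum \ref{a:cusp} applies to both. We shall use two properties of the span $\mathcal S$ of $\omega,h,h'',h^{(4)}$. Its members are singular only where $e^\ell=-1$, and none of them has a pole of even order.

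\medskip
{\it Proof of} (i). Let $f_0$ be the summand for non-separating curves. The terms coming from $P$ do not depend on the structure of $\Sigma$. By (\ref{e:cross}) with $\kappa=1/2$, the curves with some $i_\alpha\ge2$ contribute $O(\epsilon)$.

First let $\Sigma$ be a one-holed torus. A curve that crosses $\partial\Sigma$ does so at least twice. In the limit, the sum of $f_0$ over a once punctured torus is therefore constant. So $f_0$ is a combination of $h$, $\omega$ and $h^{(4)}$.

Next fix a separating curve $\gamma$. On each side of it choose a pair of pants having $\gamma$ as one cuff and whose other two cuffs are non-separating. Let $\Sigma$ be the union of the two. One class of curves in $\Sigma$ has the type of $\gamma$, and the other two classes are non-separating.

Consider a curve that crosses $P$ with all $i_\alpha\le1$. It is non-separating, and consists of $n$ arcs joining distinct ends of the pieces. Let $2\log\Lambda_1,\dots,2\log\Lambda_n$ be the limiting lengths of the arcs between horocycles of length one. Multiplying the holonomy matrices along the arcs and along $P$ shows that the exponential of half the length of the curve is
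\[
(1+o(1))\prod_k\Lambda_k\prod_{i_\alpha=1}\frac{2\cosh(\epsilon n_\alpha/2)}{\epsilon},
\]
uniformly in the $n_\alpha$. The sums over the $n_\alpha$ are Riemann sums. So if $f_0(\ell)=\alpha_1e^{-\ell/2}+\cdots$, each system of arcs contributes $\alpha_1\pi^n\prod\Lambda_k^{-1}$ in the limit. The collar estimate justifies passing to the limit term by term.

At most two of the arcs lie in $\Sigma$. If there are any, they are disjoint from exactly one curve of $\Sigma$, of length $2\ell$ say, and each has $\Lambda=X=2\cosh(\ell/2)$. The ways of completing them outside $\Sigma$ depend only on the ends that they join. So these curves add to the summand of each class a term $k/X+k'/X^2$, with constants depending on the class.

By Addendum \ref{a:cusp}, a function $f_0(2\ell)+k/X+k'/X^2$ lies in $\mathcal S$. If $f_0\ne0$, this function is singular at $e^{2\ell}=-1$, which is impossible. So $f_0=0$, and the added terms vanish. Then $(f_{[\gamma]}(2\ell),0,0)$ is an identity for the punctured torus, so $f_{[\gamma]}(2\ell)$ is a multiple of $\omega(\ell)$. But the former is $O(e^{-\ell})$, while $\omega(\ell)\sim2e^{-\ell/2}$. Hence $f_{[\gamma]}=0$.

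\medskip
{\it Proof of} (ii). Let $\Sigma$ be a four-holed sphere having the given cusp as one of its ends. At least one of its other three ends lies on $P$. The boundary $\alpha+\beta$ of a pair of pants meets each curve of $P$ an even number of times. By (\ref{e:cross}), the pairs that cross $P$ contribute $O(\epsilon)$, and only $O(\epsilon^3)$ if $f(\ell)=O(e^{-\ell})$. Each remaining pair consists of a curve of $\Sigma$ and the end of $\Sigma$ singled out by its class.

Letting $\epsilon\to0$, we find that $F(\ell)=f(2\ell)$ satisfies Theorem \ref{t:cusp}. It is $O(e^{-\ell})$, so it is a combination of $h$ and $h^{(4)}$. After subtracting a multiple of McShane's identity \cite{M98}, we may assume that $F=c\,(h^{(4)}-h)=O(e^{-2\ell})$. Up to an error $O(\epsilon^2)$, the series is then
\[
\sum F(\ell)+\frac\epsilon2\sum\nolimits'F'(\ell),
\]
where $2\ell$ runs over the lengths in the cusped limit of $\Sigma$, and the second sum is over the classes whose end lies on $P$. So the second sum is constant, and $F'\in\mathcal S$. If $c\ne0$, then $F'$ has a pole of order $6$. Hence $c=0$.

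\medskip
{\it Proof of} (iii). Let $P$ be one separating curve, so that $\Sigma$ consists of two one-holed tori. Every other separating curve meets $P$ at least four times. Apply (\ref{e:cross}) to the multicurves $\alpha+2\beta$, with $\kappa=1/4$ in general and $\kappa=1/2$ if $f(\ell)=O(e^{-\ell})$. The pairs with $\alpha\ne P$ contribute $O(\epsilon)$ in the first case and $O(\epsilon^3)$ in the second. The remaining terms are $f(\epsilon/2+|\beta|)$, with $\beta$ in $\Sigma$.

Letting $\epsilon\to0$, we find that $f$ satisfies Theorem \ref{t:cusp}. After subtracting a multiple of the identity of \cite[Theorem 1.13]{TWZ}, we may assume that $f$ is a combination of $h$ and $h^{(4)}$. As in (ii), the term of first order in $\epsilon$ gives $f'\in\mathcal S$. Unless $f=0$, the function $f'$ has a pole of order $2$ or $6$. Hence $f=0$. \qed

\begin{thebibliography}{99}

\bibitem{B96} B. H. Bowditch, {\it A proof of McShane's identity via Markoff triples}, Bull. London Math. Soc. {\bf 28} (1996).

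\bibitem{Ca} S. Cantat, {\it Bers and H\'enon, Painlev\'e and Schr\"odinger}, Duke Math. J. {\bf 149} (2009).

\bibitem{CM} L. Charles and J. March\'e, {\it Multicurves and regular functions on the representation variety of a surface in ${\rm SU}(2)$}, Comment. Math. Helv. {\bf 87} (2012).

\bibitem{DM} B. Dubrovin and M. Mazzocco, {\it Monodromy of certain Painlev\'e-VI transcendents and reflection groups}, Invent. Math. {\bf 141} (2000).

\bibitem{ES} P. Etingof and T. Schedler, {\it Poisson traces and $D$-modules on Poisson varieties}, Geom. Funct. Anal. {\bf 20} (2010).

\bibitem{Go} W. M. Goldman, {\it Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory, Vol. II, Eur. Math. Soc., 2009.

\bibitem{HT} H. Hu and S. P. Tan, {\it New identities for small hyperbolic surfaces}, Bull. London Math. Soc. {\bf 46} (2014).

\bibitem{HTZ} H. Hu, S. P. Tan and Y. Zhang, {\it A new identity for ${\rm SL}(2,\C)$-characters of the once punctured torus group}, Math. Res. Lett. {\bf 22} (2015).

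\bibitem{Iw} K. Iwasaki, {\it An area-preserving action of the modular group on cubic surfaces and the Painlev\'e VI equation}, Comm. Math. Phys. {\bf 242} (2003).

\bibitem{LT} O. Lisovyy and Y. Tykhyy, {\it Algebraic solutions of the sixth Painlev\'e equation}, J. Geom. Phys. {\bf 85} (2014).

\bibitem{LuT} F. Luo and S. P. Tan, {\it A dilogarithm identity on moduli spaces of curves}, J. Differential Geom. {\bf 97} (2014).

\bibitem{M91} G. McShane, {\it A remarkable identity for lengths of curves}, Ph.D. thesis, University of Warwick, 1991.

\bibitem{M98} G. McShane, {\it Simple geodesics and a series constant over Teichm\"uller space}, Invent. Math. {\bf 132} (1998).

\bibitem{M04} G. McShane, {\it Weierstrass points and simple geodesics}, Bull. London Math. Soc. {\bf 36} (2004).

\bibitem{Mir} M. Mirzakhani, {\it Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. {\bf 167} (2007).

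\bibitem{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, {\it Generalizations of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom. {\bf 72} (2006). Statement numbers refer to the arXiv version of April 2004.

\end{thebibliography}

\end{document}
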